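\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Asymptotics of eigenfunctions without duality]
{Asymptotics of eigenfunctions for scattering data of Szeg\H o/Blaschke
class: a proof without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kupin, Peherstorfer, Volberg and Yuditskii found the asymptotics of the
reproducing kernels (generalized eigenfunctions) attached to a reflection
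coefficient with the Szeg\H o condition and to arbitrary masses on a Blaschke
sequence. Their proof combines a duality theorem for two Hardy spaces with a
two-parameter regularization of the data. We prove their theorem, under the
same hypotheses, with neither tool. We check that the expected leading term
is close to the smaller Hardy space and almost reproduces the functions of
the larger one. The asymptotics then follow from the Pythagorean theorem.
\end{abstract}

\maketitle

\section{The Faddeev--Marchenko space and the asymptotic formulas}\label{s1}

In classical inverse scattering \cite{Mar} the Jost solutions are recovered
from the scattering data through an integral equation. Volberg and Yuditskii
\cite{VYu}, working with Jacobi matrices, treated these solutions as
reproducing kernels, which allows much rougher data. Kupin, Peherstorfer,
Volberg and Yuditskii \cite{KPVYu} developed the continuous version and
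admitted infinitely many mass points. Their main result
\cite[Theorems 1.4 and 1.6]{KPVYu} is that the kernels still behave like Jost
solutions as $x\to\pm\infty$.

The proof in \cite{KPVYu} has several layers. A duality theorem identifies
the orthogonal complement of one Hardy space with another Hardy space, built
from dual data. It yields an identity between the two reproducing kernels.
The data are then regularized, by truncating the measure and contracting the
reflection coefficient, and the regular case is solved by inverting the sum
of the identity and a Hankel operator. The kernel identity is used to trap
the diagonal value of the kernel between two regular ones. Finally, the norm
asymptotics are deduced at $+\infty$ and carried to $-\infty$ by duality.
This scheme originates in \cite{PYu,VYu}. The shortest version of it that we
know is in \cite{PVYu1}, for an analogous problem on the circle, and duality
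is also the basis of the CMV theory in \cite{PVYu2}. For related work without
mass points see \cite{KhPYu,TT}.

Here we compare the kernel directly with its expected leading term. The data
are never modified, and no duality theorem, kernel identity or preliminary
estimate on the diagonal is needed. From function theory we use only the
theorems of Paley--Wiener, Beurling and F.~Riesz. The present section gives
the definitions and statements, and Section \ref{s2} gives the proof. The
construction of the canonical system in the later sections of \cite{KPVYu} is
not discussed.

We write $\langle f,g\rangle=\frac1{2\pi}\int_\bbR f\bar g\,d\la$ and $\|f\|$
for the scalar product and the norm of $L^2=L^2(\bbR)$. The Hardy space $H^2$
of the upper half-plane $\bbC_+$ then has the reproducing kernel
$k(\la,\mu)=i/(\la-\bar\mu)$.

The scattering data $\{s_+,\nu_+\}$ consist of
\begin{itemize}
\item[--] a measurable function $s_+$ on $\bbR$ such that $|s_+|\le1$,
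$s_+(-\la)=\overline{s_+(\la)}$ and
\begin{equation}\label{szego}
\int_\bbR\frac{\log(1-|s_+(\la)|^2)}{1+\la^2}\,d\la>-\infty;
\end{equation}
\item[--] a measure $\nu_+$ with arbitrary masses $\nu_j>0$ at distinct
points $\la_j=i\ka_j$, $\ka_j>0$, $j=1,2,\dots$, such that
\begin{equation}\label{blaschke}
\sum_j\min(\ka_j,1/\ka_j)<\infty.
\end{equation}
\end{itemize}
The set $\Lambda=\{\la_j\}$ may be infinite, finite or empty.

Let $s_e$ be the outer function with $|s_e|^2=1-|s_+|^2$ on $\bbR$ and
$s_e(i)>0$. Let $b_j=\pm(\la-\la_j)/(\la-\bar\la_j)$, with the plus sign
exactly when $\ka_j\le1$. Put
\[
B_N=\prod_{j>N}b_j,\qquad B=B_0,\qquad s=\frac{s_e}{B},\qquad
s_-=-\frac{s}{\bar s}\,\bar s_+ .
\]
Then $s(-\bar\la)=\overline{s(\la)}$, and $B_N\to1$ pointwise in $\bbC_+$ as
$N\to\infty$. For a function $f$ on $\bbR$ let $(Jf)(\la)=-f(-\la)$.

\begin{definition}
For $x\in\bbR$, the Hilbert space $L^2_x$ consists of the measurable
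functions $f$ on $\bbR\cup\Lambda$ with finite norm
\begin{equation}\label{norm}
\|f\|_x^2=\sum_j|f(\la_j)|^2\nu_je^{-2\ka_jx}
+\frac1{4\pi}\int_\bbR
\begin{bmatrix}f\\ Jf\end{bmatrix}^*
\begin{bmatrix}1&\bar s_+e^{-2i\la x}\\ s_+e^{2i\la x}&1\end{bmatrix}
\begin{bmatrix}f\\ Jf\end{bmatrix}d\la .
\end{equation}
\end{definition}

In the notation of \cite{KPVYu} this is
$L^2_{\{s_+e^{2i\la x},\,\nu_+e^{2i\la x}\}}$, and
$\|f\|_x=\|e^{i\la x}f\|_{\{s_+,\nu_+\}}$. The integrand in \eqref{norm}
equals $|sf|^2+|s_+e^{2i\la x}f+Jf|^2$. Hence
\begin{equation}\label{lower}
\|s_ef\|=\|sf\|\le\sqrt2\,\|f\|_x,\qquad
|f(\la_j)|\le\nu_j^{-1/2}e^{\ka_jx}\|f\|_x .
\end{equation}
We denote by $\tilde h$ the function equal to $h$ on $\bbR$ and to zero on
$\Lambda$. The matrix in \eqref{norm} has norm at most $2$, so
\begin{equation}\label{upper}
\|\tilde h\|_x\le\sqrt2\,\|h\|,\qquad h\in L^2 .
\end{equation}
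A function from $H^2$ written without the tilde keeps its own values on
$\Lambda$. Thus $B_NH^2\subset L^2_x$ for every $N$.

\begin{definition}
The space $H^2_x$ is the closure of $\bigcup_NB_NH^2$ in $L^2_x$. The space
$\hat H^2_x$ consists of those $f\in L^2_x$ for which $s_ef|_\bbR\in H^2$ and
the analytic continuation
\begin{equation}\label{eval}
f(\mu)=\frac{\langle s_ef,k(\cdot,\mu)\rangle}{s_e(\mu)},\qquad\mu\in\bbC_+,
\end{equation}
agrees on $\Lambda$ with the given values of $f$.
\end{definition}

By \eqref{lower}, the space $\hat H^2_x$ is closed and the functionals
\eqref{eval} are bounded on it. In particular $H^2_x\subset\hat H^2_x$. The
inclusion can be strict \cite[Section 6]{KPVYu}. To treat both spaces at
once, we choose for each $x$ \emph{any} closed subspace $\cH_x$ with
\[
H^2_x\subset\cH_x\subset\hat H^2_x,
\]
and denote its reproducing kernel by $k_x(\la,\mu)$.\footnote{The definition
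of the smaller space in \cite{KPVYu} is worded with $B_NH^\infty$, although
the proofs there use $B_NH^2$. The closure of
$\bigcup_NB_NH^\infty\cap L^2_x$ is also an admissible $\cH_x$, since
$H^\infty\cap L^2$ is a dense subset of $H^2$. So both readings are covered.}
The cases $\cH_x=H^2_x$ and $\cH_x=\hat H^2_x$ of the next statement make up
\cite[Theorem 1.4]{KPVYu}.

\begin{theorem}\label{t1}
Let $\la_0\in\bbC_+$.
\begin{itemize}
\item[\it i)] In the norm of $L^2(\bbR)$, as $x\to+\infty$,
\begin{equation}\label{a1}
s\,e^{i\la x}k_x(\cdot,\la_0)=s\,e^{i\la x}k(\cdot,\la_0)+o(1).
\end{equation}
If $s(-\bar\la_0)$ is finite, that is, $\la_0\notin\Lambda$, then as
$x\to-\infty$
\begin{equation}\label{a2}
s(-\bar\la_0)\,s\,e^{i\la x}k_x(\cdot,\la_0)
=e^{i\la x}k(\cdot,\la_0)+s_-e^{-i\la x}k(\cdot,-\la_0)+o(1).
\end{equation}
\item[\it ii)] On $\Lambda$ we have, for every $j$,
\begin{equation}\label{a3}
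\lim_{x\to+\infty}\|e^{i\la x}k_x(\cdot,\la_0)\|_{L^2_{\nu_+}}=0,\qquad
\lim_{x\to-\infty}e^{-2\ka_jx}k_x(\la_j,\la_j)=\frac1{\nu_j}.
\end{equation}
\end{itemize}
\end{theorem}

Scattering in the opposite direction \cite[Corollary 1.5]{KPVYu} is a special
case.

\begin{corollary}
Let $\nu_-$ have the masses $\nu_j^{-1}|(1/s)'(\la_j)|^{-2}$ at the points
$\la_j$. Theorem \ref{t1} remains true after the substitution
$s_\pm\mapsto s_\mp$, $\nu_+\mapsto\nu_-$, $x\mapsto-x$.
\end{corollary}

\begin{proof}
The pair $\{s_-,\nu_-\}$ satisfies the same hypotheses and has the same
function $s$, and $-(s/\bar s)\,\bar s_-=s_+$.
\end{proof}

We prove the asymptotics in the stronger norm \eqref{norm}. Relation
\eqref{n1} below is \cite[Theorem 1.6]{KPVYu}.

\begin{theorem}\label{t2}
Let $\la_0\in\bbC_+$, and define on $\bbR$
\[
v_x=\overline{\left(\frac{B(\la_0)}{s_e(\la_0)}\right)}\;
\frac{k(\cdot,\la_0)+s_-e^{-2i\la x}k(\cdot,-\la_0)}{s}.
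\]
Then
\begin{align}
\lim_{x\to+\infty}\|k_x(\cdot,\la_0)-\tilde k(\cdot,\la_0)\|_x&=0,\label{n1}\\
\lim_{x\to-\infty}\|k_x(\cdot,\la_0)-\tilde v_x\|_x&=0.\label{n2}
\end{align}
Moreover, with constants $C_j$ independent of $x$,
\begin{equation}\label{n3}
0\le\frac1{k_x(\la_j,\la_j)}-\nu_je^{-2\ka_jx}\le C_j .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{t2} implies Theorem \ref{t1}. By the first inequality in
\eqref{lower}, relation \eqref{n1} gives \eqref{a1}. In the same way
\eqref{n2} gives \eqref{a2}, because $s(-\bar\la_0)=\overline{s(\la_0)}$.
Keeping only the discrete part of the norm in \eqref{n1}, we get the first
limit in \eqref{a3}. For the second, multiply \eqref{n3} by $e^{2\ka_jx}$.
\end{remark}

\section{Asymptotics via approximate reproducing kernels}\label{s2}

\subsection{Notation and classical facts}
Let $P_+$ and $P_-$ be the orthogonal projections of $L^2$ onto $H^2$ and
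onto $H^2_-=L^2\ominus H^2=\{\bar g:g\in H^2\}$. We use three standard facts,
see for instance \cite[Chapter II]{Gar}.

\begin{itemize}
\item[--] (Paley--Wiener) The space $H^2$ consists of the functions
$\int_0^\infty a(t)e^{i\la t}dt$ with $a\in L^2(0,\infty)$. Multiplication by
$e^{-2i\la x}$ translates the Fourier transform, so by Plancherel's theorem
\begin{equation}\label{tail}
\lim_{x\to\pm\infty}\|P_\pm(e^{-2i\la x}w)\|=0,\qquad w\in L^2 .
\end{equation}
\item[--] (Beurling) Since $s_e$ is bounded and outer, $s_eH^2$ is dense in
$H^2$. Equivalently, $\bar s_eH^2_-$ is dense in $H^2_-$.
\item[--] (F.~Riesz) The functions from $H^2$ that vanish on $\Lambda$ form
the space $BH^2$. Equivalently, the kernels $k(\cdot,\la_j)$ span a dense
subspace of $H^2\ominus BH^2$.
\end{itemize}

Fix $\la_0$ and abbreviate $k=k(\cdot,\la_0)$, $k_x=k_x(\cdot,\la_0)$ and
$\ell=k/\overline{s_e(\la_0)}$. By \eqref{eval},
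\begin{equation}\label{ell}
f(\la_0)=\langle s_ef,\ell\rangle,\qquad f\in\hat H^2_x .
\end{equation}
For a function $u$ on $\bbR$ put
\[
T_xu=\bar s_+e^{-2i\la x}Ju .
\]
The symmetry of $s_+$ gives $JT_xu=s_+e^{2i\la x}u$, and hence
$T_x^2u=|s_+|^2u$.

\subsection{Two properties of the scalar product}
For $u\in L^2_x$ let
\begin{align*}
d_x(u)&=\inf\{\|u-f\|_x:\ f\in H^2_x\},\\
r_x(u)&=\sup\{|f(\la_0)-\langle f,u\rangle_x|:\ f\in\hat H^2_x,\ \|f\|_x\le1\}.
\end{align*}
The first quantity is the distance to the smaller space, and the second is
the error with which $u$ reproduces the functions of the larger one. Each
changes by at most $\|u-u'\|_x$ when $u$ is replaced by $u'$.

\begin{lemma}\label{l1}
For every $u\in L^2_x$ we have $\|k_x-u\|_x^2\le d_x(u)^2+r_x(u)^2$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\cH_x$. Then
\[
\|k_x-u\|_x^2=\|u-Pu\|_x^2+\|k_x-Pu\|_x^2 .
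\]
The first term is at most $d_x(u)^2$. The second is at most $r_x(u)^2$, since
$k_x-Pu$ represents the functional $f\mapsto f(\la_0)-\langle f,u\rangle_x$
on $\cH_x$.
\end{proof}

\begin{lemma}\label{l2}
Let $u$ be a function on $\bbR$ such that $su\in L^2$ and
$u+T_xu=\bar s_eh$ with $h\in L^2$. Then $\tilde u\in L^2_x$ and
\[
\langle f,\tilde u\rangle_x=\langle s_ef,h\rangle,\qquad f\in L^2_x .
\]
\end{lemma}

\begin{proof}
The integrand of the scalar product $\langle f,\tilde u\rangle_x$ is
\[
f\,\overline{(u+T_xu)}+Jf\,\overline{J(u+T_xu)}=p(\la)+p(-\la),
\qquad p=s_ef\bar h,
\]
and $p\in L^1$ whenever $sf\in L^2$. Taking $f=u$ shows that
$\tilde u\in L^2_x$. For general $f\in L^2_x$, use \eqref{lower} and
integrate.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
By Lemma \ref{l1}, relation \eqref{n1} follows from Steps 1 and 2 below, and
\eqref{n2} follows from Steps 3 and 4. Throughout, $\ep>0$ is arbitrary.

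\smallskip\noindent
{\it Step 1: $d_x(\tilde k)\to0$ as $x\to+\infty$.}
Since $B_Nk\in H^2_x$, inequality \eqref{upper} gives
\[
d_x(\tilde k)^2\le2\|k-B_Nk\|^2
+\sum_{j\le N}|k(\la_j,\la_0)|^2\nu_je^{-2\ka_jx}.
\]
For fixed $N$ the sum tends to zero as $x\to+\infty$. Also
$\|k-B_Nk\|^2=2\|k\|^2(1-\re B_N(\la_0))$ tends to zero as $N\to\infty$.

\smallskip\noindent
{\it Step 2: $r_x(\tilde k)\to0$ as $x\to+\infty$.}
For $g\in H^2$ we have
$\langle g,\bar s_e\ell\rangle=g(\la_0)=\langle g,k\rangle$, so
$k-\bar s_e\ell\in H^2_-$. By Beurling's theorem there is
$\varphi\in\ell+H^2_-$ such that $u=\bar s_e\varphi$ satisfies $\|k-u\|<\ep$.
We have
\[
u+T_xu=\bar s_e(\varphi+e^{-2i\la x}w),\qquad w=\frac{T_0u}{\bar s_e}.
\]
Since $|s_e|$ is even, $|w|\le|J\varphi|$, and so $w\in L^2$. If
$f\in\hat H^2_x$, then $s_ef\in H^2$, and Lemma \ref{l2} and \eqref{ell} give
\[
\langle f,\tilde u\rangle_x=\langle s_ef,\varphi+e^{-2i\la x}w\rangle
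=f(\la_0)+\langle s_ef,P_+(e^{-2i\la x}w)\rangle .
\]
By \eqref{upper} and \eqref{lower},
\[
r_x(\tilde k)\le\sqrt2\,\ep+r_x(\tilde u)
\le\sqrt2\,\ep+\sqrt2\,\|P_+(e^{-2i\la x}w)\|,
\]
and the last term tends to zero by \eqref{tail}. This proves \eqref{n1}.

\smallskip
To treat $x\to-\infty$, define for $h\in L^2$
\[
V_xh=\tilde u,\qquad\text{where}\quad
u=(I-T_x)\frac hs=\frac{h+s_-e^{-2i\la x}Jh}{s}.
\]
Here $\|su\|\le2\|h\|$ and $u+T_xu=(1-|s_+|^2)h/s=\bar s_eBh$. So Lemma
\ref{l2}, applied to any $f\in L^2_x$ and then to $f=V_xh$, gives
\begin{equation}\label{V}
\langle f,V_xh\rangle_x=\langle s_ef,Bh\rangle,\qquad
\|V_xh\|_x\le\sqrt2\,\|h\| .
\end{equation}
Since $Jk=k(\cdot,-\la_0)$, we have $\tilde v_x=V_xh_0$ with
$h_0=\overline{B(\la_0)}\,\ell\in H^2$.

\smallskip\noindent
{\it Step 3: $d_x(\tilde v_x)\to0$ as $x\to-\infty$.}
By Beurling's theorem there is $g\in H^2$ with $\|h_0-s_eg\|<\ep$. On $\bbR$,
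\[
V_x(s_eg)=(I-T_x)(Bg)=B(g+e^{-2i\la x}w),\qquad w=-\bar B\,T_0(Bg)\in L^2 .
\]
The function $B\,(g+P_+(e^{-2i\la x}w))$ belongs to $H^2_x$ and vanishes on
$\Lambda$. By \eqref{V} and \eqref{upper},
\[
d_x(\tilde v_x)\le\sqrt2\,\ep+\sqrt2\,\|P_-(e^{-2i\la x}w)\|,
\]
and the last term tends to zero by \eqref{tail}.

\smallskip\noindent
{\it Step 4: $r_x(\tilde v_x)\to0$ as $x\to-\infty$.}
By \eqref{ell} and \eqref{V},
\[
f(\la_0)-\langle f,\tilde v_x\rangle_x=\langle s_ef,\ell-Bh_0\rangle,
\qquad f\in\hat H^2_x .
\]
For $g\in H^2$ we have
$\langle Bg,\ell\rangle=B(\la_0)\langle g,\ell\rangle=\langle Bg,Bh_0\rangle$,
so $\ell-Bh_0\in H^2\ominus BH^2$. By the theorem of F.~Riesz, this function
is within $\ep$ of a finite sum $\sum_{j\le N}c_jk(\cdot,\la_j)$. Since
$|\langle s_ef,k(\cdot,\la_j)\rangle|\le|f(\la_j)|$, the two inequalities
\eqref{lower} give
\[
r_x(\tilde v_x)\le\sqrt2\,\ep+\sum_{j\le N}|c_j|\,\nu_j^{-1/2}e^{\ka_jx}.
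\]
The sum tends to zero as $x\to-\infty$. This proves \eqref{n2}.

\smallskip
Finally, $1/k_x(\la_j,\la_j)$ is the minimum of $\|f\|_x^2$ over all
$f\in\cH_x$ with $f(\la_j)=1$. Every such $f$ has
$\|f\|_x^2\ge\nu_je^{-2\ka_jx}$. Let $f_j\in B_jH^2$ be the constant multiple
of $(B/b_j)\,k(\cdot,\la_j)$ with $f_j(\la_j)=1$. It vanishes at the other
points of $\Lambda$, so $\|f_j\|_x^2\le\nu_je^{-2\ka_jx}+2\|f_j\|^2$ by
\eqref{upper}. This proves \eqref{n3} with $C_j=2\|f_j\|^2$.
\hfill$\Box$

\begin{remark}
The difficulty of the theorem is that the norm \eqref{norm} controls
$\|s_ef\|$ but not $\|f\|$. Step 2 removes it by replacing $k$ with a nearby
multiple of $\bar s_e$, because $T_x$ maps $\bar s_eL^2$ into itself. The
limit $k_x(\la_0,\la_0)\to k(\la_0,\la_0)$ as $x\to+\infty$, from which
\cite{KPVYu} derives the norm asymptotics (Lemma 2.8 there), is now a
consequence of \eqref{n1}, \eqref{lower} and \eqref{ell}.
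\end{remark}

\begin{remark}
Several ingredients are borrowed. Comparing an extremal function with an
explicit trial function goes back to Szeg\H o \cite[Chapter XII]{Sz}; for
orthogonal polynomials with infinitely many mass points see \cite{PYu,NVYu}.
Step 1 is an estimate from the end of \cite[Section 2]{KPVYu}, where
\eqref{tail} is used as well. The formula for $V_x$ is, up to the reflection
$J$, the one that defines the duality map on the real line in
\cite{VYu,KPVYu}, and the computation in Lemma \ref{l2} is of the kind made
there. Spaces lying between the two Hardy spaces appear, on the circle, in
\cite{PVYu1,PVYu2}. The contribution of this note is the direct estimates of
Steps 2--4, which take the place of duality and regularization.
\end{remark}

\end{document}
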